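\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lead}{\operatorname{lead}}

\begin{document}
\title[Toric arc schemes and quantum cohomology]
{A short proof of the Arkhipov--Kapranov theorem on toric arc schemes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth toric Fano variety over $\CC$ and let $A=H_2(X,\BZ)$.
In their work on algebraic models of loop spaces, S.~Arkhipov and
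M.~Kapranov \cite{AK} attached to $X$ an infinite-dimensional scheme
$\Lambda^0X$. A subsemigroup $A_+\subset A$ acts on it by closed embeddings,
hence on its cohomology by Gysin maps. Their main theorem (Theorem~\ref{main}
below) says that inverting these maps turns the ring
$H^\bullet(\Lambda^0X,\CC)$ into the small quantum cohomology ring $HQ(X)$.
This note gives a simpler proof.

The mechanism is visible for $X=\BP^{N-1}$. Here $\Lambda^0X$ is the
projectivization of $\CC^N[[t]]$, with cohomology $\CC[x]$. The Gysin map of
multiplication by $t$ is multiplication by $x^N$. Extension of scalars then
gives $\CC[x,q^{\pm1}]/(x^N-q)$, by the definition of a tensor product. In
general, too, the cohomology is a polynomial ring and the Gysin maps are
multiplications by monomials. The defining relations of the tensor product are
then exactly V.~Batyrev's relations for $HQ(X)$.

The two topological facts just mentioned are due to Arkhipov and Kapranov.
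They use them to map Batyrev's ring onto the localization, and go on to treat
injectivity by a stratification of $\Lambda^0X$, a Cousin spectral sequence and
a comparison of ranks. This second half is unnecessary. (It also has a gap,
see \ref{strat}.) If one grants Batyrev's presentation, as is done in
\cite{AK}, the complete proof is Sections 3--5: an explicit contraction, an
Euler class and a tensor product.

Batyrev's presentation \cite{Bat} is itself a substantial theorem. It was
proved by Givental \cite{Giv} by torus localization, as a consequence of his
mirror theorem. Other proofs use the Seidel representation or shift operators
(McDuff--Tolman \cite{MT}, Iritani \cite{Ir}), or holomorphic discs
(Fukaya--Oh--Ohta--Ono \cite{FOOO}, Smith \cite{Sm}). So that no difficulty
is left inside a citation, Section 6 gives a short proof which needs none of
these tools. Besides classical toric geometry, it uses only the general
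properties of stable maps and their invariants. One descendant invariant is
computed by hand in each degree $d$, and the isomorphism is read off from
leading terms as $d\to\infty$.

Several ideas in Section 6 are borrowed. The value of the invariant is a
coefficient of Givental's formula. That reducible curves do not contribute to
it, and that it can be evaluated by marking the intersections with an
anticanonical divisor, appears in the work of Mandel (\cite{Man}, Section 2).
The identification of a cotangent line with $\cO(1)$ is modelled on Kapranov's
construction \cite{Kap}. The rank computation is Batyrev's degeneration to the
Stanley--Reisner ring, and we use it as Smith does in \cite{Sm}. The passage to
leading terms is related to Givental's principle that differential equations
for the whole $J$-function give relations in $HQ(X)$. Here a single scalar
component of that function is enough; we do not know an earlier proof of the
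presentation along these lines.

\section{Toric varieties and their quantum cohomology.}

\subsection{Notation.}\label{notation}
Let $X$ be a smooth compact toric variety of dimension $n\ge1$, and let
$v_1,\dots,v_N\in\BZ^n$ be the primitive generators of the rays of its fan.
We identify a cone with the set of indices of its generators. The minimal
subsets of $\{1,\dots,N\}$ which are not cones are the primitive collections.
We have $X=(\CC^N-\cD)/S$, where $\cD$ is the union of the subspaces
$\{z_i=0,\ i\in I\}$ over the primitive collections $I$, and
$S\subset(\CC^*)^N$ is a subtorus. Its cocharacter lattice is $A=H_2(X,\BZ)$,
its character lattice is $B=H^2(X,\BZ)$, and there is an exact sequence
$$0\longrightarrow A\overset{\beta}\longrightarrow\BZ^N
\overset{(v_i)}\longrightarrow\BZ^n\longrightarrow0.$$
Let $x_i\in B$ be the class of the divisor $Z_i=\{z_i=0\}$, so that
$x_i(a)=\beta_i(a)$. For a maximal cone $\sigma$, the $x_i$ with
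$i\notin\sigma$ form a basis of $B$. Put
$$R=\Sym(B\otimes\CC),\qquad x^{\beta(a)}=\prod_i x_i^{\beta_i(a)},\qquad
|a|=\sum_i\beta_i(a)=-K_X\cdot a,$$
and $A_+=\beta^{-1}(\BZ_+^N)$. We regard $R$ as the ring of polynomial
functions on $A\otimes\CC$. Since $-\sum v_i$ lies in some cone of the fan,
there is $a_0\in A$ with all $\beta_i(a_0)>0$.

\subsection{Ordinary cohomology.}\label{classical}
Let $SR$ be the quotient of $\CC[y_1,\dots,y_N]$ by the monomials
$\prod_{i\in I}y_i$, with $I$ primitive. Let $\theta_1,\dots,\theta_n$ be a
basis of the linear forms in $y$ which vanish under $y_i\mapsto x_i$. It is
classical that $SR$ is a free graded module over the polynomial ring
$\CC[\theta]$, and that $SR/(\theta)=H^\bullet(X,\CC)$; see \cite{Rei} and
\cite{Dan}, \S10. These facts are needed only in Section 6.

\subsection{Quantum cohomology (after Batyrev and Givental).}
From now on $X$ is Fano. We write $\langle\dots\rangle_e$ for the genus zero
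Gromov--Witten invariants of class $e$. The ring $HQ(X)$ is the free
$\CC[A]$-module $H^\bullet(X,\CC)\otimes\CC[A]$ with the product
$$\gamma*\gamma'=\sum_e q^e(\gamma*\gamma')_e,\qquad
\int_X(\gamma*\gamma')_e\cup\gamma''=\langle\gamma,\gamma',\gamma''\rangle_e.$$
It is commutative and associative, and it is graded by $\deg H^{2k}(X)=k$,
$\deg q^e=|e|$. The term $e=0$ is the cup product, and all other terms have
$|e|>0$.

\begin{prop}[Batyrev, Givental]\label{relations}
The inclusion $B\subset HQ(X)$ induces an isomorphism of $\CC[A]$-algebras
$$\bigl(R\otimes_\CC\CC[A]\bigr)\big/
\bigl(x^{\beta(a)}-q^a,\ a\in A_+\bigr)\ \simeq\ HQ(X).$$
\end{prop}

This is the result quoted without proof in \cite{AK}, Proposition 2.5. We
prove it in Section 6.

\section{Cohomology of the toric arc scheme.}

The arc scheme of $\CC^N$ is
$L^0\CC^N=\Spec\CC[z_{i,j},\ 1\le i\le N,\ j\ge0]$. Its $\CC$-points are the
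$N$-tuples of series $z_i(t)=\sum_j z_{i,j}t^j$. The complex topology on this
set is the topology of coefficientwise convergence. Following \cite{AK}, put
$$U=L^0\CC^N-L^0\cD,\qquad \Lambda^0X=U/S.$$
A tuple lies in $U$ exactly when the set of $i$ for which $z_i(t)$ is the zero
series is a cone.

Choose a maximal cone $\sigma$ and integers $j_i\ge0$ for $i\notin\sigma$. The
open set $\{z_{i,j_i}\ne0,\ i\notin\sigma\}$ is the product of $S$ and the
affine space $\{z_{i,j_i}=1,\ i\notin\sigma\}$, and such open sets cover $U$.
So these affine spaces are charts of $\Lambda^0X$, and $U\to\Lambda^0X$ is a
locally trivial principal $S$-bundle. For $b\in B$ let $\cL_b$ be the
associated line bundle, whose sections are the functions of weight $b$ on $U$.
Cohomology always refers to the (locally contractible) space of $\CC$-points.

\begin{prop}\label{cohomology}
The map $b\mapsto c_1(\cL_b)$ extends to a ring isomorphism
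$R\simeq H^\bullet(\Lambda^0X,\CC)$.
\end{prop}

\begin{proof}
Apply in succession the two homotopies
$$z_i(t)\mapsto(1-s+st)\,z_i(t),\qquad
z_i(t)\mapsto s+(1-s)\,t\,z_i(t),\qquad 0\le s\le1.$$
Neither sends a nonzero series to zero, so both preserve $U$. Together they
contract $U$ to the point $(1,\dots,1)$. Let $ES\to BS$ be the universal
$S$-bundle. The projections of $(U\times ES)/S$ to $\Lambda^0X$ and to $BS$ are
fibre bundles with contractible fibres, hence weak equivalences. Finally,
$H^\bullet(BS,\CC)=R$, with $b\in B$ corresponding to the Chern class of the
associated line bundle.
\end{proof}

\section{Gysin maps of the self-embeddings.}

For $a\in A_+$, the substitution $z_i(t)\mapsto t^{\beta_i(a)}z_i(t)$ preserves
$U$ and commutes with $S$. It induces a closed embedding
$E_a:\Lambda^0X\to\Lambda^0X$, whose image is given by the $|a|$ equations
\begin{equation}\label{image}
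z_{i,j}=0,\qquad 1\le i\le N,\quad 0\le j<\beta_i(a).
\end{equation}
In each chart meeting the image, these $z_{i,j}$ are among the coordinates.
The Thom isomorphism, followed by forgetting supports, therefore defines a
Gysin map $E_{a!}$ of degree $2|a|$ on $H^\bullet(\Lambda^0X,\CC)$.

\begin{prop}\label{gysin}
The map $E_{a!}:R\to R$ is multiplication by $x^{\beta(a)}$.
\end{prop}

\begin{proof}
The functions in \eqref{image} form a section of
$\bigoplus_i\cL_{x_i}^{\oplus\beta_i(a)}$ transverse to the zero section. So
$E_{a!}(1)$ is the Euler class of this bundle, namely $x^{\beta(a)}$. Since
$E_a$ comes from an $S$-equivariant map of $U$, we have $E_a^*\cL_b=\cL_b$, and
hence $E_a^*f=f$ for all $f\in R$. The projection formula gives
$E_{a!}(f)=E_{a!}(E_a^*f)=f\cdot E_{a!}(1)$.
\end{proof}

In particular, letting $q^a$ act as $E_{a!}$ makes
$H^\bullet(\Lambda^0X,\CC)$ an algebra over $\CC[A_+]$. We can now state the
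theorem.

\begin{thm}[\cite{AK}, Theorem 4.7]\label{main}
For every smooth toric Fano variety $X$ there is an isomorphism of
$\CC[A]$-algebras
$$H^\bullet(\Lambda^0X,\CC)\otimes_{\CC[A_+]}\CC[A]\ \simeq\ HQ(X).$$
It takes the class of the divisor $\{z_{i,0}=0\}$ to the class of $Z_i$.
\end{thm}

\section{Proof of Theorem \ref{main}.}

By Propositions \ref{cohomology} and \ref{gysin}, the $\CC[A_+]$-algebra
$H^\bullet(\Lambda^0X,\CC)$ is $R$, with structure map
$q^a\mapsto x^{\beta(a)}$. The divisor $\{z_{i,0}=0\}$ has class $x_i$. By the
definition of the tensor product of algebras,
\begin{equation}\label{tensor}
R\otimes_{\CC[A_+]}\CC[A]=
\bigl(R\otimes_\CC\CC[A]\bigr)\big/
\bigl(x^{\beta(a)}-q^a,\ a\in A_+\bigr).
\end{equation}
The right-hand side is $HQ(X)$ by Proposition \ref{relations}. \qed

\section{Proof of Proposition \ref{relations}.}

Any element of $A$ lands in $A_+$ after adding a multiple of $a_0$, so $\CC[A]$
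is obtained from $\CC[A_+]$ by inverting $q^{a_0}$. The algebra \eqref{tensor}
is therefore
$$R'=R[x_1^{-1},\dots,x_N^{-1}],\qquad q^a=x^{\beta(a)}\quad(a\in A).$$
We shall construct a surjection $HQ(X)\to R'$ which is the identity on $B$, and
check that both sides are free of the same rank. The geometric input is the
following number. As usual, $\psi=c_1(L)$, where $L$ is the cotangent line at a
marked point. We write $\beta(d)!=\prod_i\beta_i(d)!$.

\begin{prop}\label{count}
For nonzero $d\in A_+$ we have
$\langle\psi^{|d|-2}\pt\rangle_d=1/\beta(d)!$.
\end{prop}

\begin{proof}
Let $T\subset X$ be the open orbit and $o\in T$ the image of $(1,\dots,1)$.
A map $u:(\BP^1,\infty)\to(X,o)$ of class $e$ is the same as a tuple of monic
polynomials $P_i(t)$ of degrees $\beta_i(e)$ such that, for each primitive $I$,
the $P_i$ with $i\in I$ have no common root \cite{Cox}. These maps depend on
$|e|$ parameters, and $u^{-1}(X-T)$ is the set of roots of the $P_i$. Any
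nonconstant map $\BP^1\to X$ meeting $T$ has class $e\in A_+$ with $|e|\ge2$,
because $\sum\beta_i(e)v_i=0$.

Put $r=|d|$, and let $M$ be the fibre over $o$ of the evaluation map
$\Mbar_{0,1}(X,d)\to X$. We must integrate $\psi^{r-2}$ over the virtual class
of $M$, which has dimension $r-2$. The open part $M^\circ\subset M$ where the
source is irreducible is the quotient of the space of tuples $(P_i)$ by the
affine group of the $t$-line. So it is irreducible of dimension $r-2$. The
vector fields of the torus generate $u^*T_X$ at $\infty$, whence
$H^1(\BP^1,u^*T_X(-\infty))=0$, and $M^\circ$ is unobstructed. Thus the virtual
class is $[\overline{M^\circ}]$ plus a rational combination of classes of
integral closed substacks $V\subset M-M^\circ$ of dimension $r-2$.

\smallskip
\emph{(a) Each $V$ contributes zero.}
For the generic point of $V$, let $C_0$ be the component carrying the marked
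point and let $e$ be its class. Suppose that $k\ge1$ trees are attached to
$C_0$, and that $k'$ of the attaching points map to $T$. By stability every
tree is nonconstant, so it has anticanonical degree at least $1$. Each of the
$k'$ trees contains a nonconstant component meeting $T$, so it has degree at
least $2$. Hence $r\ge|e|+k+k'$.

Now regard $C_0$, with the marked point and the attaching points, as a point of
$\Mbar_{0,k+1}(X,e)$. An attaching point not mapped to $T$ is a root of one of
the polynomials. So these data, up to the affine group, depend on at most
$$|e|+k'-2\ \le\ r-k-2\ <\ r-2$$
parameters. (This includes the case $e=0$, where $k'=k\ge2$.) Gluing morphisms
are finite, so the passage to $C_0$ defines a morphism from a finite cover of
$V$ to $\Mbar_{0,k+1}(X,e)$. The class $\psi$ is pulled back along this
morphism, whose image has dimension less than $r-2$. Therefore
$\int_V\psi^{r-2}=0$.

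\smallskip
\emph{(b) The closure of $M^\circ$ contributes $1/\beta(d)!$.}
Consider the vectors $w=(w_{ij})\in\CC^r$, where $1\le j\le\beta_i(d)$, with
$\sum w_{ij}=0$. Let $\BP\simeq\BP^{r-2}$ be the projectivization of this
space. On the open set where the $w_{ij}$ are distinct, the polynomials
$P_i=\prod_j(t-w_{ij})$ define a map $g$ to $M^\circ$. It forgets the order of
the roots of each $P_i$, so it has degree $\beta(d)!$. The tensor
$\tau=w\otimes \mathrm{d}(1/t)|_\infty$ is unchanged when $w$ and $t$ are
rescaled together, so it trivializes $\cO(-1)\otimes g^*L$.

The proper stack $M$ has a finite cover by a scheme (\cite{Vis}, Proposition
2.6). Hence there is a generically finite surjection $\pi:Y\to\BP$, with $Y$ a
smooth projective variety, such that $g\pi$ extends to a morphism $h:Y\to M$.
We claim that the rational section $\tau$ of $\pi^*\cO(-1)\otimes h^*L$ has no
zeros or poles. The claim gives $h^*L\simeq\pi^*\cO(1)$, and so
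$$\deg\pi\cdot\beta(d)!\int_{\overline{M^\circ}}\psi^{r-2}
=\int_Yh^*\psi^{r-2}=\deg\pi,$$
which is what we want.

It suffices to check the claim on a small disc $\Delta\subset Y$ transverse to
a given divisor at a general point, and we may replace $\Delta$ by a ramified
cover. Lift $\pi|_\Delta$ to a vector $w(s)$ with $w(0)\ne0$. The $P_i$ define
a map $u$ from $\Delta\times\BP^1$ to $X$ which is regular away from the points
$(0,w_{ij}(0))$. The stable limit is obtained, after a base change, by
modifying the surface over these points and then contracting unstable
components (\cite{FP}, \S4.2).

The line $C_0=\{0\}\times\BP^1$ is not contracted. This is clear if $u$ is
nonconstant on it. Otherwise $u(C_0)=o$. Then the curve lying over
$(0,w_{ij}(0))$ has an image containing both $o$ and
$\lim_{s\to0}u(s,w_{ij}(s))\in Z_i$, so it is a nonconstant tree. The numbers
$w_{ij}(0)$ have sum zero and are not all zero, so they take at least two
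values. Thus $C_0$ keeps at least two nodes as well as the marked point, and it
is stable.

Near the marked section, the stable family is therefore $\Delta\times\BP^1$
itself. So $\mathrm{d}(1/t)$ generates $h^*L$ over all of $\Delta$, while
$w(s)$ generates $\pi^*\cO(-1)$. This proves the claim.
\end{proof}

\begin{prop}\label{hom}
There is a surjective homomorphism of $\CC[A]$-algebras $\Psi:HQ(X)\to R'$
which is the identity on $B$.
\end{prop}

\begin{proof}
Let $\gamma\in H^\bullet(X,\CC)$, $b\in B$, $d\ne0$ and $m\ge1$. The string
equation, the divisor equation and the topological recursion relation
(\cite{CK}, \S\S10.1--10.2) give
\begin{align*}
\langle\psi^m\pt,1\rangle_d&=\langle\psi^{m-1}\pt\rangle_d,\\
b(d)\,\langle\psi^m\pt,\gamma\rangle_d=\langle\psi^m\pt,\gamma,b\rangle_d
&=\sum_{e\ne d}\langle\psi^{m-1}\pt,(b*\gamma)_e\rangle_{d-e}.
\end{align*}
The divisor equation has no correction term here because $b\cup\pt=0$.

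We say ``for large $d$'' to mean ``whenever all $\beta_i(d)$ are sufficiently
large''. Such $d$ are Zariski dense in $A\otimes\CC$, so a rational function is
determined by its values for large $d$. For $\gamma=\sum_e q^e\gamma_e\in
HQ(X)$ homogeneous of degree $k$, and for large $d$, put
$$f_\gamma(d)=\beta(d)!\,\sum_e
\langle\psi^{|d|-k-1}\pt,\gamma_e\rangle_{d-e}.$$
This is linear in $\gamma$. The definition, the identities above and
Proposition~\ref{count} give, for large $d$,
\begin{align}
f_1(d)&=1,\label{f1}\\
f_{q^e\gamma}(d)&=\frac{\beta(d)!}{\beta(d-e)!}\,f_\gamma(d-e),\label{f2}\\
f_{b*\gamma}(d)&=b(d)\,f_\gamma(d)\qquad\text{if }\gamma\in H^{2k}(X,\CC).
\label{f3}
\end{align}

Let $\cF_k$ be the space of rational functions $f$ on $A\otimes\CC$ of degree
at most $k$ whose leading term
$$(\lead_kf)(d)=\lim_{s\to\infty}s^{-k}f(sd)$$
lies in $R'$. Leading terms are multiplicative, and they do not change when the
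argument is translated. For an integer $c$, the ratio $\xi!/(\xi-c)!$ is a
rational function of $\xi$ with leading term $\xi^c$, whatever the sign of $c$.
So the ratio of factorials in \eqref{f2} belongs to $\cF_{|e|}$ and has leading
term $x^{\beta(e)}$.

We claim that every $\gamma\in H^{2k}(X,\CC)$ satisfies $f_\gamma\in\cF_k$ and
lies in the $\CC[A]$-subalgebra generated by $B$. For $k=0$ this is
\eqref{f1}. The space $H^{2k+2}(X,\CC)$ is spanned by the classes
$$b\cup\gamma=b*\gamma-\sum_{|e|>0}q^e(b*\gamma)_e,\qquad
\gamma\in H^{2k}(X,\CC),$$
and each $(b*\gamma)_e$ in the sum has degree $k+1-|e|\le k$. So the claim
follows by induction from \eqref{f2} and \eqref{f3}.

By \eqref{f2} again, $f_\gamma\in\cF_k$ for every $\gamma\in HQ(X)$ of degree
$k$. Define $\Psi(\gamma)=\lead_kf_\gamma$ and extend additively. Taking
leading terms in \eqref{f1}--\eqref{f3}, we get
$$\Psi(1)=1,\qquad\Psi(q^e\gamma)=x^{\beta(e)}\Psi(\gamma),\qquad
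\Psi(b*\gamma)=b\,\Psi(\gamma).$$
The second identity says that $\Psi$ is $\CC[A]$-linear, so the third extends
from $H^\bullet(X,\CC)$ to all $\gamma\in HQ(X)$. Since $B$ generates $HQ(X)$
over $\CC[A]$, the map $\Psi$ is an algebra homomorphism. Since $B$ also
generates $R'$ over $\CC[A]$, it is surjective.
\end{proof}

\begin{lem}\label{rank}
The $\CC[A]$-module $R'$ is free of rank $\dim H^\bullet(X,\CC)$.
\end{lem}

\begin{proof}
We have $R'=Q/(\theta)$, where $Q=\CC[y_1^{\pm1},\dots,y_N^{\pm1}]$ and
$q^a=y^{\beta(a)}$. Call $y^m$ standard if $m\in\BZ_+^N$ is supported on a
cone. Each point of $\BZ^n$ equals $\sum m_iv_i$ for exactly one such $m$, so
the standard monomials form a $\CC[A]$-basis of $Q$.

Suppose that $m\in\BZ_+^N$ and that $y^m$ is not standard. Write
$y^m=q^ay^{m'}$, with $m'\in\BZ_+^N$ supported in a maximal cone $\sigma$. Let
$\ell$ be the linear function with $\ell(v_i)=1$ for $i\in\sigma$. Ampleness of
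$-K_X$ means that $\ell(v_i)<1$ for $i\notin\sigma$. Hence
$\sum m_i'=\ell(\sum m_iv_i)<\sum m_i$.

So the degree of standard monomials defines a ring filtration
$Q_0\subset Q_1\subset\cdots$ of $Q$, with associated graded ring
$\CC[A]\otimes SR$. By \ref{classical}, this graded ring has a homogeneous
basis over $\CC[A][\theta]$ with $\dim H^\bullet(X,\CC)$ elements. Lifts of
these elements form a basis of $Q$ over $\CC[A][\theta]$, and hence a basis of
$Q/(\theta)$ over $\CC[A]$.
\end{proof}

Thus $\Psi$ is a surjection of free $\CC[A]$-modules of the same finite rank,
so it is bijective. Its inverse is the map in Proposition \ref{relations}. \qed

\section{Concluding remarks}

\subsection{The stratification in the original proof.}\label{strat}
Lemma 5.2 of \cite{AK} asserts that an arc has its constant term outside $\cD$
exactly when it is not divisible by $t^{\beta(a)}$ for any nonzero $a\in A_+$.
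This fails for the blow-up of $\BP^2$ at a point. There the primitive
collections are $\{1,2\}$ and $\{3,4\}$, and
$$\beta(A_+)=\{(k,k,l,k+l):\ k,l\ge0\}.$$
The arc $(t,t,1,1)$ is divisible by no such $t^{\beta(a)}$, yet its constant
term lies in $\cD$. The formula
$\operatorname{gr}H^\bullet(\Lambda^0X)=\CC[A_+]\otimes H^\bullet(X)$ deduced
from the lemma fails too: in cohomological degree $4$ the two sides have
dimensions $3$ and $2$.

The statement for which the lemma was used (\cite{AK}, Proposition 5.1) is
nevertheless true. It says that $R$ is a torsion-free $\CC[A_+]$-module of
generic rank $\dim H^\bullet(X,\CC)$. This follows from Lemma \ref{rank}, since
$R$ embeds in its localization $R'$.

\subsection{Toric varieties which are not Fano.}
Propositions \ref{cohomology} and \ref{gysin} and the identity \eqref{tensor}
do not use the Fano condition. So for any smooth compact toric variety the
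localized cohomology of $\Lambda^0X$ is Batyrev's ring
$R[x_1^{-1},\dots,x_N^{-1}]$. Ampleness of $-K_X$ is needed only to compare
this ring with Gromov--Witten theory.

\end{document}
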